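\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{keylemma}[equation]{Key Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Hodge}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\hk}{\hat{\kappa}}
\newcommand{\Oi}{\Omega^{\infty}}
\DeclareMathOperator{\ch}{ch}
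\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Denom}{Denom}

\begin{document}

\title{Sharp integral Riemann--Roch theorems for surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines, in every degree, how much of the Riemann--Roch
formula for surface bundles holds with integer coefficients. The
question was raised by Akita \cite{Akita} and taken up by Madsen
\cite{Madsen}.

Consider a bundle $\pi\colon E\to B$ of closed oriented surfaces. Its
vertical tangent bundle $T$ is a complex line bundle, and there are
push-forward maps $\pi_*$ in cohomology and $\pi_!$ in $K$-theory. For
connected fibers $\pi_!(1)=1-\overline{\Hodge}$, where $\Hodge$ is the
Hodge bundle of holomorphic $1$-forms. Write $s_m=m!\ch_m$ for the
integral Newton class, $m\geq1$, and put
\[
  h_m=s_m(\pi_!1)=(-1)^{m+1}s_m(\Hodge),\qquad
  \kappa_m=\pi_*\bigl(c_1(T)^{m+1}\bigr)\qquad\text{in }H^{2m}(B;\Z).
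\]
We normalise the Bernoulli numbers by
\[
  \frac{x}{1-e^{-x}}=\sum_{j\geq0}b_j\frac{x^j}{j!},\qquad
  \frac{b_{2n}}{2n}=\frac{N_n}{D_n}\quad\text{in lowest terms, }D_n>0 .
\]
Rationally $h_m=\frac{b_{m+1}}{m+1}\kappa_m$, see \cite{Mumford}.

\begin{conjecture}[Akita]
  The integral class $A_n=D_nh_{2n-1}-N_n\kappa_{2n-1}$ is zero.
\end{conjecture}

The case $n=1$ is classical, and $n=2$ is a consequence of Pappas's
integral Grothendieck--Riemann--Roch theorem \cite{Pappas}. The
conjecture also holds on cyclic subgroups of mapping class groups
\cite{AK}. Madsen showed that it is false in general, for instance
modulo $p$ when $n=p\geq5$ is prime. He replaced $\kappa_m$ by the
rationally equal class
\[
  \hk_m=s_m\bigl(\pi_!(T-2+\overline T)\bigr),
\]
which is $(-1)^m\bar\kappa_m$ in the notation of \cite[(7.2)]{Madsen}.
Set
\[
  \hat A_n=D_nh_{2n-1}-N_n\hk_{2n-1},\qquad \delta_m=\hk_m-\kappa_m .
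\]
Madsen's main theorem says that $2\hat A_n=0$, and that $p\delta_m=0$
after localising at $p$. He suggested that the factor $2$ might be
removable.

We compute the orders of all these classes. The \emph{order} of a class
is the least positive integer which annihilates it for all surface
bundles. For the classes in question this is also the order in the
cohomology of the mapping class group $\Gamma_g$, for all large $g$. Let
$S_p(k)$ be the sum of the digits of $k$ in base $p$.

\begin{theoremA}\label{thm:A}
  The order of $A_n$ is the product $a_n$ of the primes $p$ such that
  \[
    p\nmid N_n,\qquad S_p(2n-1)\geq p,\qquad S_p(2n)\neq p-1 .
  \]
  In particular Akita's conjecture is true for $n=1,2$ and false for
  every $n\geq3$.
\end{theoremA}

For $n=1,\dots,8$ the orders are $1,1,2,3,10,2,210,3$.

The next theorem gives all integral linear relations between $\kappa_m$
and the classes $s_m(\pi_!T^q)$, $q\in\Z$. Let $R_m$ be the group of
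characteristic classes that they generate. Let $t_m$ be the product of
the primes $p$ with $S_p(m)\geq p$, leaving out the odd primes with
$S_p(m+1)=p-1$. Let $F_m$ be the polynomial with $F_m(q)=1^m+\dots+q^m$
for $q\geq0$.

\begin{theoremA}\label{thm:B}
  \begin{enumerate}
  \item The group $R_m$ has rank one and is generated by $\kappa_m$,
    $\hk_m$ and $h_m$. For all $q\in\Z$,
    \[
      s_m(\pi_!T^q)=\bigl(1+q+(-1)^mq\bigr)h_m+F_m(q)\,\hk_m .
    \]
  \item The order of $\delta_m$ is $t_m$.
  \item For $m=2n-1$, the torsion subgroup of $R_m$ is generated by
    $\delta_m$ and $\hat A_n$. It is zero for $n=1$. For every $n\geq2$
    the class $\hat A_n$ has order exactly $2$, and it is a multiple of
    $\delta_m$ if and only if $n$ is a power of $2$.
  \item For $m$ even, the torsion subgroup of $R_m$ is the direct sum of
    the cyclic groups generated by $\delta_m$ and by $h_m$. The latter
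    has order $2\Denom(b_m)$.
  \end{enumerate}
\end{theoremA}

\begin{remark}
  By (iii), the factor $2$ in Madsen's theorem cannot be removed for any
  $n\geq2$. The order of $h_m$ in (iv) is due to Bishop and Zeng
  \cite[Cor.~1.4]{BZ}, who obtain it in the Chow ring as well.
\end{remark}

The method also gives the best constant in the Riemann--Roch formula with
an arbitrary coefficient bundle, for surfaces and in every other fiber
dimension. By a \emph{$d$-bundle} we mean a bundle $\pi\colon E\to B$ of
closed smooth $2d$-manifolds with a complex structure on the vertical
tangent bundle $T$. Put
\[
  \mu_r(k)=k!\prod_p p^{\min(r,\,\lfloor S_p(k)/(p-1)\rfloor)} .
\]
By Legendre's formula, $\mu_\infty(k)=\prod_pp^{\lfloor k/(p-1)\rfloor}$
is the denominator of the $k$'th Todd polynomial.

\begin{theoremA}\label{thm:C}
  Let $d\geq0$, $m\geq1$ and $k=m+d$. The following conditions on an
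  integer $M$ are equivalent.
  \begin{enumerate}
  \item The polynomial $M\,m!\,[\ch(W)\Td(T)]_k$ in the Chern classes of
    $W$ and of the rank $d$ bundle $T$ has integer coefficients, and
    \[
      M\,s_m(\pi_!W)=\pi_*\bigl(M\,m!\,[\ch(W)\Td(T)]_k\bigr)
      \quad\text{in }H^{2m}(B;\Z)
    \]
    for every $d$-bundle and every complex vector bundle $W$ on $E$.
  \item $M$ is a multiple of $\mu_{d+1}(k)/m!$.
  \end{enumerate}
\end{theoremA}

For $d=0$ this is the Riemann--Roch formula for finite coverings of
\cite{EK} and \cite{FM}. For projective morphisms of smooth varieties in
characteristic zero, Pappas \cite{Pappas} proved such a formula in the
Chow ring with $M=\mu_\infty(k)/m!$. For each fixed $d$ the ratio of his
constant to ours is unbounded; its $2$-part is $2^{S_2(k)-d-1}$ when
$S_2(k)>d$. Our statements concern singular cohomology only.

Finally, the main consequence of Akita's conjecture turns out to be true.

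\begin{theoremA}\label{thm:D}
  For all $n$ and $g$, the class $\kappa_{2n-1}$ is divisible by $D_n$ in
  $H^{4n-2}(\Gamma_g;\Z)$.
\end{theoremA}

Galatius, Madsen and Tillmann \cite{GMT} showed that $D_n$ is the largest
divisor of the stable class $\kappa_{2n-1}$ \emph{modulo torsion}, so
Theorem~\ref{thm:D} is optimal. Integrally, divisibility was known by
$p$ when $p\mid D_n$ \cite{GMT}, and by $p^2$ when $p^2\mid D_n$
\cite{Galatius}.

As in \cite{Madsen}, we work with universal classes on the infinite loop
space of a Thom spectrum, and pass to actual bundles by the Madsen--Weiss
theorem and its analogue in higher dimensions. The new step is a
comparison of consecutive fiber dimensions. If an integral Riemann--Roch
formula holds in dimension $d$, then its polynomial must still be
integral in dimension $d+1$, and, locally at $p$, the formula holds in
that dimension after multiplication by $p$. The first assertion gives all
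our lower bounds. The second gives the upper bound in
Theorem~\ref{thm:C}.

The remaining sections are:
\begin{enumerate}[label=\arabic*.,start=2,noitemsep]
\item Universal classes
\item The key lemma
\item Proof of Theorems~\ref{thm:A} and~\ref{thm:B}
\item Proof of Theorem~\ref{thm:C}
\item Discussion of what remains of Akita's conjecture
\item Appendix on primitive classes
\end{enumerate}

\section{Universal classes}

For a spectrum $X$, let $\sigma\colon H^q(X)\to H^q(\Oi X)$ be the
cohomology suspension. Classes in its image will be called
\emph{stable}. With rational coefficients $\sigma$ is injective for
$q\geq0$, since $H^q(X;\Q)=\mathrm{Hom}(\pi_qX,\Q)$. We write
$Q(Y)=\Oi\Sigma^\infty Y$, and $\Oi_0X$ for the base component of
$\Oi X$. A cohomology class $\gamma$ on a based space loops to a class
$\Omega\gamma$ on the loop space. This class is primitive, and it
vanishes if $\gamma$ is decomposable. Primitive classes of positive
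degree on $\Oi X$ are invariant under translation, and correspond
bijectively to those on $\Oi_0X$.

An element $\xi\in K^0(X)$ defines a map $\Oi X\to\Z\times BU$, and hence
primitive classes
\[
  s_m(\xi)\in H^{2m}(\Oi X;\Z),
\]
which are additive in $\xi$. Rationally $s_m(\xi)=\sigma(m!\ch_m\xi)$. We
identify $K^0(X)$ with $K^0(\Sigma^{-2}X)$ by Bott periodicity. Then
\begin{equation}\label{eq:loop}
  \Omega^2s_m(\xi)=m\,s_{m-1}(\xi)\qquad(m\geq2),
\end{equation}
because this is true rationally and $BU$ has torsion free cohomology.

Call $X$ \emph{even} if it is bounded below and of finite type, and its
cohomology is free and concentrated in even degrees. For such $X$, the
class $s_m(\xi)$ is stable if and only if $m!\ch_m\xi$ is integral and
$s_m(\xi)=\sigma(m!\ch_m\xi)$ holds integrally. So the stability of
$s_m(\xi)$ is an integral Riemann--Roch formula.

Let $X_d$ be the Thom spectrum of $-\gamma_d$, where $\gamma_d$ is the
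universal bundle on $BU(d)$. Thus $X_0$ is the sphere spectrum and $X_1$
is the spectrum $MT(2)$ of \cite{Madsen}. There are Thom classes
$U\in H^{-2d}(X_d)$ and $\lambda\in K^0(X_d)$ with
$\ch\lambda=U\Td(\gamma_d)$. The sphere bundle of $\gamma_d$ is
$BU(d-1)$, so as in \cite[\S3]{GMTW} there are cofiber sequences
\begin{equation}\label{eq:cof}
  X_{d-1}\wedge Y_+\longrightarrow\Sigma^2X_d\wedge Y_+
  \xrightarrow{\ \omega\ }\Sigma^2\Sigma^\infty(BU(d)\times Y)_+ .
\end{equation}
The first map covers $BU(d-1)\to BU(d)$ and preserves the Thom classes.
For us $Y$ is a point or $BU(r)$, and then all three spectra are even.

A $d$-bundle over a finite complex, together with a vector bundle $W$ of
rank $r$ on $E$, has a Pontryagin--Thom map
$\alpha\colon B\to\Oi(X_d\wedge BU(r)_+)$. By the definition of the
push-forward maps,
\begin{equation}\label{eq:alpha}
  \alpha^*\sigma(Uc)=\pi_*\bigl(c(T,W)\bigr),\qquad
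  \alpha^*s_m(\lambda\eta)=s_m\bigl(\pi_!\,\eta(T,W)\bigr)
\end{equation}
for classes $c$ and $\eta$ in the cohomology and $K$-theory of
$BU(d)\times BU(r)$. Here $\pi_!$ agrees with the index of the twisted
Dolbeault operator by \cite{AS}. In particular $\kappa_m$, $\hk_m$, $h_m$
and $s_m(\pi_!T^q)$ come from primitive classes on $\Oi X_1$, for which
we use the same names. By the Madsen--Weiss theorem \cite{MW}, the map
$\alpha$ from $B\Gamma_g$ to a component of $\Oi X_1$ is a homology
isomorphism in a range of degrees tending to infinity with $g$. It is
therefore enough to prove Theorems~\ref{thm:A}, \ref{thm:B}
and~\ref{thm:D} on $\Oi X_1$. For Theorem~\ref{thm:C} we use the
following consequence of \cite{GRW}, which is proved in the Appendix.

\begin{lemma}\label{lem:detect}
  A non-zero primitive integral class of positive degree on
  $\Oi(X_d\wedge\CP^\infty_+)$ is non-zero on some $d$-bundle equipped
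  with a line bundle.
\end{lemma}

The cohomology groups of the components of these spaces are finitely
generated, so we may work one prime at a time. \emph{From now on $p$ is a
prime, and cohomology and $K$-theory have coefficients in $\Zp$ unless
otherwise stated.} The next lemma is the topological counterpart of
Pappas's theorem.

\begin{lemma}\label{lem:adams}
  Let $X$ be $(2r-1)$-connected, where $r\leq1$, and let $\xi\in K^0(X)$.
  If $v_p(M\,m!)\geq\lfloor(m-r)/(p-1)\rfloor$, then $Ms_m(\xi)$ is
  stable.
\end{lemma}
\begin{proof}
  The class $\xi$ lifts to $\Sigma^{2r}ku$. By Adams \cite{AdamsCh},
  $\mu_\infty(m-r)\ch_m$ is the rational image of an integral class on
  this spectrum. Hence $M\,m!\ch_m$ is the image of some
  $z\in H^{2m}(\Sigma^{2r}ku)$. The space $\Oi\Sigma^{2r}ku$ is $BU$ or
  $\Z\times BU$ and has torsion free cohomology, so $\sigma z=Ms_m$.
\end{proof}

We shall use three arithmetic facts; for the first two see
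\cite[\S2]{AdamsJ}.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $j>0$ is divisible by $p-1$, and $j$ is even or $j=1$,
  then $pb_j\equiv-1\pmod p$. Otherwise $b_j\in\Zp$. Also $b_1=\frac12$,
  and $b_j=0$ for odd $j>1$.
\item\label{N2} $v_p(D_n)=1+v_p(2n)$ if $p-1$ divides $2n$, and
  $v_p(D_n)=0$ otherwise. Hence $v_p(l^{2n}-1)=v_p(2D_n)$, where $l$
  generates $(\Z/p^2)^*$ for odd $p$, and $l=3$ for $p=2$.
\item\label{N3} The base $p$ expansion writes $k$ as a sum of $S_p(k)$
  powers of $p$. If these are distributed into groups with sums
  $j_0,\dots,j_r$, then $k!/(j_0!\cdots j_r!)$ is prime to $p$. If $j$ is
  the sum of a group with exactly $p-1$ members, then $p-1$ divides $j$
  and $v_p(b_j)=-1$.
\end{enumerate}
Fact \ref{N3} follows from \ref{N1}, Legendre's formula
$v_p(k!)=(k-S_p(k))/(p-1)$, and the congruence
$S_p(k)\equiv k\pmod{p-1}$. Digit sums govern the denominators of the
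Bernoulli polynomials for the same reason \cite{KS}.

\section{The key lemma}

The starting point is that a primitive class on a free infinite loop
space is stable up to a single factor $p$.

\begin{lemma}\label{lem:prim}
  Let $Y$ be connected and of finite type, and let
  $\gamma\in H^q(Q(Y_+))$ be primitive, $q\geq0$. Then
  $p\gamma=p\,\sigma(\gamma|_Y)$.
\end{lemma}

This is a variant of \cite[Thm.~5.5]{Madsen}, and for Newton classes it
goes back to \cite{EK}, \cite{FM}. A short proof by transfers is given in
the Appendix.

\begin{keylemma}\label{lem:key}
  Let $X'\to X\xrightarrow{\omega}\Sigma^2\Sigma^\infty Y_+$ be a cofiber
  sequence, with $Y$ connected and of finite type. Suppose that
  $\gamma\in H^{q+2}(\Oi_0X)$, $q\geq0$, restricts to zero on $\Oi_0X'$.
  Then there is a class $c\in H^q(Y)$ with
  \[
    p\,\Omega^2\gamma=p\,\sigma(\omega^*c)
    \quad\text{in }H^q(\Oi\Sigma^{-2}X).
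  \]
\end{keylemma}
\begin{proof}
  The space $Q(\Sigma Y_+)$ is connected, so there is a fibration
  sequence
  \[
    \Omega(\Oi_0X)\xrightarrow{\ \Omega\omega\ }Q(\Sigma Y_+)
    \longrightarrow\Oi_0X'\longrightarrow\Oi_0X .
  \]
  Represent $\gamma$ by a based map to $K(\Zp,q+2)$. A based
  null-homotopy of its restriction to $\Oi_0X'$ gives a map from this
  sequence to that of the path fibration over $K(\Zp,q+2)$. On fibers we
  get a class $\zeta\in H^{q+1}(Q(\Sigma Y_+))$ with
  $(\Omega\omega)^*\zeta=\Omega\gamma$, after changing the sign of
  $\zeta$ if necessary. Loop once more. Then $\Omega^2\gamma$ is the
  pull-back of the primitive class $\Omega\zeta$ on $Q(Y_+)$. Apply
  Lemma~\ref{lem:prim} and take $c=(\Omega\zeta)|_Y$.
\end{proof}

\begin{corollary}\label{cor:step}
  Suppose in addition that the three spectra are even. Let
  $\xi\in K^0(X)$ and $m\geq1$, and assume that $s_m(\xi|_{X'})$ is
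  stable. Then
  \begin{enumerate}
  \item $m!\ch_m\xi$ lies in $H^{2m}(X;\Zp)\subset H^{2m}(X;\Q)$;
  \item if $m\geq2$, the class $pm\,s_{m-1}(\xi)$ on $\Oi\Sigma^{-2}X$ is
    stable.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The restriction $H^{2m}(X)\to H^{2m}(X')$ is onto, so there is
  $z\in H^{2m}(X)$ such that $\gamma=s_m(\xi)-\sigma z$ vanishes on
  $\Oi X'$. The Key Lemma gives
  \[
    p\,\Omega^2s_m(\xi)=p\,\sigma(z+\omega^*c).
  \]
  With \eqref{eq:loop} this proves (ii). Rationally the left side is
  $p\,\sigma(m!\ch_m\xi)$, and $\sigma$ is injective in degree
  $2m-2\geq0$. Hence $m!\ch_m\xi=z+\omega^*c$, which proves (i).
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

Write $L=\gamma_1$ and $x=c_1(L)$. The map
$\omega\colon X_1\to\Sigma^\infty\CP^\infty_+$ satisfies
$\omega^*(x^m)=Ux^{m+1}$, and $\omega^*f=\lambda(1-\bar L)f$ for
$f\in K^0(\CP^\infty)=\Zp[[L-1]]$. Therefore
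\[
  \kappa_m=\omega^*\sigma(x^m),\qquad \hk_m=\omega^*s_m(L-1),\qquad
  h_m=s_m(\lambda),
\]
where $\sigma(x^m)$ and $s_m(L-1)$ are classes on $Q(\CP^\infty_+)$. Note
also that
\begin{equation}\label{eq:AA}
  A_n=\hat A_n+N_n\delta_{2n-1}.
\end{equation}
We first establish the relations, and then show that there are no others.

\begin{lemma}\label{lem:f}
  Let $f\in K^0(\CP^\infty)$ have Chern character $\sum f_jx^j/j!$. Then,
  on $Q(\CP^\infty_+)$,
  \[
    s_m(f)=f_m\,s_m(L-1)+f_0\,s_m(1).
  \]
\end{lemma}
\begin{proof}
  Both sides are linear in $f$. Both vanish if $f$ is divisible by
  $(L-1)^{m+1}$, since then $f$ is zero on $\CP^m$, and
  $Q(\CP^m_+)\to Q(\CP^\infty_+)$ is $(2m+1)$-connected. So it suffices
  to show that $s_m(L^l-1)=l^ms_m(L-1)$ for $l\geq1$.

  If $p\nmid l$, the Adams operation $\psi^l$ is a map of $p$-local
  spectra, and $s_m(\psi^l\xi)=l^ms_m(\xi)$ for every $\xi$.

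  Suppose that $p\mid l$. The class $\epsilon=s_m(L-1)-\sigma(x^m)$ comes
  from the retract $Q(\CP^\infty)$. By Lemma~\ref{lem:prim} it is killed
  by $p$, so it is the Bockstein of a mod $p$ class. The self-map of
  $\CP^\infty$ classifying $L^l$ is zero on reduced mod $p$ homology. So
  is the induced self-map of $Q(\CP^\infty)$, whose homology is generated
  from that of $\CP^\infty$ by products and homology operations
  \cite[I.4]{CLM}. This map therefore annihilates $\epsilon$. Hence
  $s_m(L^l-1)=l^m\sigma(x^m)=l^ms_m(L-1)$.
\end{proof}

\begin{proposition}\label{prop:upper}
  The following hold in $H^*(\Oi X_1;\Zp)$.
  \begin{enumerate}
  \item $s_m(\lambda L^q)=(1+q+(-1)^mq)h_m+F_m(q)\hk_m$ for all $q\in\Z$.
  \item $2\hat A_n=0$, and $2\Denom(b_m)h_m=0$ for even $m$.
  \item $A_n=0$ if $S_p(2n)=p-1$.
  \item $t_m\delta_m=0$.
  \end{enumerate}
\end{proposition}

Part (ii) is known from \cite{Madsen} and \cite{BZ}. We include it to
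keep the paper self-contained; the use of $l\psi^l-1$ is Madsen's.

\begin{proof}
  Identify $U$ with $x^{-1}$. The Chern character then embeds $K^0(X_1)$
  in the Laurent series, with $\ch\lambda=1/(1-e^{-x})$, and $\omega^*$
  is the inclusion of the classes without pole. In particular
  $\lambda+\psi^{-1}\lambda=\omega^*(1)$, so
  \begin{equation}\label{eq:serre}
    \omega^*s_m(1)=\bigl(1+(-1)^m\bigr)h_m .
  \end{equation}
  Since $\lambda L^q-\lambda L^{q-1}=\omega^*L^q$, Lemma~\ref{lem:f}
  gives
  $s_m(\lambda L^q)-s_m(\lambda L^{q-1})=q^m\hk_m+(1+(-1)^m)h_m$. This
  proves (i).

  For $l$ prime to $p$, the class $l\psi^l\lambda-\lambda$ has Chern
  character $\sum_{j\geq1}(l^j-1)b_jx^{j-1}/j!$. So it equals $\omega^*f$
  for an $f$ with $f_{2n-1}=(l^{2n}-1)N_n/D_n$. Lemma~\ref{lem:f} and
  \eqref{eq:serre} give $(l^{2n}-1)h_{2n-1}=f_{2n-1}\hk_{2n-1}$. With $l$
  as in \ref{N2}, this says that $2\hat A_n=0$. Next let $m$ be even. The
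  class $s_m(1)$ is killed by $p$, by Lemma~\ref{lem:prim}. It is also
  killed by $l^m-1$, since $\psi^l(1)=1$, so it is zero unless $p-1$
  divides $m$. By \ref{N1} it is killed by $\Denom(b_m)$, and
  \eqref{eq:serre} completes the proof of (ii).

  If $S_p(2n)=p-1$, then $p-1$ divides $2n$ and
  \[
    v_p\bigl(D_n(2n-1)!\bigr)=1+v_p\bigl((2n)!\bigr)=2n/(p-1).
  \]
  By Lemma~\ref{lem:adams} with $r=-1$, the class $D_nh_{2n-1}$ is
  stable. It therefore equals $N_n\kappa_{2n-1}$, which is (iii).

  Lemma~\ref{lem:prim} gives $p\delta_m=0$, so for (iv) we must show that
  $\delta_m=0$ when $p\nmid t_m$. If $S_p(m)\leq p-1$, then
  $v_p(m!)=\lfloor(m-1)/(p-1)\rfloor$. Lemma~\ref{lem:adams}, with
  $X=\Sigma^\infty\CP^\infty$ and $r=1$, shows that $s_m(L-1)$ is stable,
  and so $\delta_m=0$. In the remaining case $p$ is odd and
  $S_p(m+1)=p-1$. Then $m+1=2n$ is divisible by $p-1$, so $N_n$ is a
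  unit. Moreover $A_n=\hat A_n=0$ by (ii) and (iii). Now use
  \eqref{eq:AA}.
\end{proof}

The obstruction to further relations comes from complex fiber dimension
two. Fix $m$, and put $\tau_j=\binom mjb_j$ for $0<j<m$, and $\tau_m=0$.

\begin{proposition}\label{prop:lower}
  Let $u,v\in\Zp$. If $uh_m+v\hk_m\in\Zp\kappa_m$, then
  \begin{equation}\label{eq:test}
    u\,m!\,\frac{b_ib_j}{i!\,j!}+v(\tau_i+\tau_j)\in\Zp
    \qquad\text{for all }i,j\geq1\text{ with }i+j=m+1 .
  \end{equation}
\end{proposition}
\begin{proof}
  Use \eqref{eq:cof} with $d=2$ and $Y$ a point, and the class
  \[
    \xi=\lambda\cdot\bigl(u+v(\gamma_2+\bar\gamma_2-4)\bigr)
    \in K^0(\Sigma^2X_2).
  \]
  Its restriction to $X_1$ is $\lambda(u+v(L-2+\bar L))$, whose Newton
  class $uh_m+v\hk_m$ is stable by hypothesis. By
  Corollary~\ref{cor:step}(i), $m!\ch_m\xi$ is $p$-integral. In terms of
  the Chern roots $x,y$ of $\gamma_2$, this class is $U$ times the part
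  of degree $m+1$ of
  \[
    m!\,\Bigl(u\Td(x)\Td(y)+v\,x(e^x-1)\Td(y)+v\,y(e^y-1)\Td(x)\Bigr).
  \]
  The coefficient of $x^iy^j$ is the number in \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i), (ii)}]
  The class $\kappa_m$ has infinite order, so part (i) follows from
  Proposition~\ref{prop:upper}(i). For (ii) it remains to show that
  $\delta_m\neq0$ at each prime $p$ dividing $t_m$. By
  Proposition~\ref{prop:lower} it is enough to find $i,j$ with
  $\tau_i+\tau_j\notin\Zp$. Recall that $S_p(m)\geq p$.

  Let $p=2$. If $m$ is odd, then $m\geq3$ and $\tau_m+\tau_1=m/2$. If $m$
  is even, let $j$ be the largest power of $2$ dividing $m$. Then $j<m$,
  and $v_2(\tau_j)=-1$ by \ref{N3}. The index $i$ is odd and larger than
  $1$, so $\tau_i=0$.

  Let $p$ be odd and $(p-1)\nmid(m+1)$. Let $j$ be the sum of $p-1$ of
  the powers of $p$ which make up $m$. Then $j<m$ and $v_p(\tau_j)=-1$.
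  Since $p-1$ does not divide $i$, we have $\tau_i\in\Zp$.

  Let $p$ be odd and $(p-1)\mid(m+1)$. Then $S_p(m+1)\geq2(p-1)$, since
  $S_p(m+1)\neq p-1$. By \ref{N3} we can write $m+1=i+j$, where $i$ and
  $j$ are positive multiples of $p-1$ and $\binom{m+1}{j}$ is prime to
  $p$. Both $i$ and $j$ are less than $m$, and by \ref{N1}
  \[
    p(\tau_i+\tau_j)\equiv-\binom m{j-1}-\binom mj=-\binom{m+1}{j}
    \not\equiv0\pmod p . \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Let $m=2n-1$. At an odd prime, $A_n=N_n\delta_m$ by \eqref{eq:AA} and
  Proposition~\ref{prop:upper}(ii). So the odd part of the order is given
  by Theorem~\ref{thm:B}(ii).

  Let $p=2$. Then $N_n$ is odd, and $a_n$ is even exactly when $n$ is not
  a power of $2$. By \eqref{eq:AA} and Proposition~\ref{prop:upper} we
  have $2A_n=0$, and $A_n=0$ if $n$ is a power of $2$. Otherwise let $j$
  be the largest power of $2$ dividing $2n$, and $i=2n-j>0$. The number
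  \[
    D_n\,m!\,\frac{b_ib_j}{i!\,j!}=\frac{D_n}{2n}\binom{2n}{j}b_ib_j
  \]
  has $2$-adic valuation $1+0-1-1=-1$. So $A_n\neq0$ by
  Proposition~\ref{prop:lower}. Thus $A_n$ has order $a_n$.

  One checks directly that $a_1=a_2=1$. Let $n\geq3$. If $n$ is not a
  power of $2$, then $a_n$ is even. If it is, then $8$ divides $2n$. A
  sum of two powers of $3$ is congruent to $2$, $4$ or $6$ modulo $8$, so
  the even number $S_3(2n)$ is at least $4$. Then $S_3(2n-1)\geq3$. Also
  $3\nmid N_n$, because $3\mid D_n$. Hence $3$ divides $a_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iii), (iv)}]
  The torsion subgroup of $R_m$ consists of the integer combinations of
  $h_m$, $\kappa_m$ and $\hk_m$ which vanish rationally. These are
  spanned by $\delta_m$ and $\hat A_n$ if $m=2n-1$, and by $\delta_m$ and
  $h_m$ if $m$ is even.

  For $n=1$ we have $\delta_1=A_1=0$, and so $\hat A_1=0$. Let $n\geq2$
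  and $p=2$. For $(u,v)=(D_n,-N_n)$ and $(i,j)=(m,1)$, the number in
  \eqref{eq:test} is $-N_nm/2\notin\Z_{(2)}$. So $\hat A_n$ has order
  $2$. Locally at $2$ the class $\delta_m$ also has order $2$, and
  $A_n=\hat A_n+\delta_m$. Thus $\hat A_n$ is a multiple of $\delta_m$
  exactly when $A_n$ vanishes at $2$, that is, when $n$ is a power of
  $2$.

  Let $m$ be even, and suppose that $uh_m+v\delta_m=0$ integrally, with
  $u,v\in\Z$. Take $(i,j)=(m,1)$ in \eqref{eq:test}, at every prime. This
  gives $ub_m/2+vm/2\in\Z$. The numerator of $b_m$ is odd, so
  $2\Denom(b_m)$ divides $u$. With Proposition~\ref{prop:upper}(ii) this
  proves (iv).
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}

Assume (ii). Let $Y=BU(r)$ and fix $k$. We claim that for $0\leq d<k$ and
every $\xi\in K^0(X_d\wedge Y_+)$, the class
\begin{equation}\label{eq:ind}
  p^{d+1}\frac{k!}{(k-d)!}\,s_{k-d}(\xi)
\end{equation}
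is stable. For $d=0$ this is Lemma~\ref{lem:prim}. For the step from
$d-1$ to $d$, apply Corollary~\ref{cor:step}(ii) to the sequence
\eqref{eq:cof}, the Newton class $s_{k-d+1}$, and the element
$p^d\frac{k!}{(k-d+1)!}\,\xi$. The hypothesis of the corollary is the
claim for $d-1$, and its conclusion is the claim for $d$.

Condition (ii) says that at each prime $p$ we have
\[
  v_p(M\,m!)\geq v_p(k!)+d+1\qquad\text{or}\qquad
  v_p(M\,m!)\geq\lfloor k/(p-1)\rfloor .
\]
In the first case $Ms_m(\xi)$ is stable by \eqref{eq:ind}. In the second
it is stable by Lemma~\ref{lem:adams}, as $X_d\wedge Y_+$ is
$(-2d-1)$-connected. Take $\xi=\lambda\gamma_r$, with $\gamma_r$ the
universal bundle on $Y$. Then $M\,m!\ch_m\xi$ is integral, and
$Ms_m(\xi)=\sigma(M\,m!\ch_m\xi)$ at every prime, hence integrally. By
\eqref{eq:alpha} this gives (i).

Conversely, assume (i) for line bundles $W$ only. By
Lemma~\ref{lem:detect}, the class $Ms_m(\lambda W)$ is stable on
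$\Oi(X_d\wedge\CP^\infty_+)$, where $W$ is now the universal line bundle.
The element $\lambda W$ extends to $\Sigma^2X_{d+1}\wedge\CP^\infty_+$.
So Corollary~\ref{cor:step}(i) shows that
\begin{equation}\label{eq:poly}
  M\,m!\,\bigl[e^z\Td(x_1)\cdots\Td(x_{d+1})\bigr]_k
  \in\Zp[z,x_1,\dots,x_{d+1}].
\end{equation}
Let $\rho=\min(d+1,\lfloor S_p(k)/(p-1)\rfloor)$. From the powers of $p$
which make up $k$, form $\rho$ disjoint groups with $p-1$ members each.
Let $j_1,\dots,j_\rho$ be their sums, and let $j_0\geq0$ be the sum of
the remaining powers. The coefficient of
$z^{j_0}x_1^{j_1}\cdots x_\rho^{j_\rho}$ in \eqref{eq:poly} is
\[
  \frac{M\,m!}{k!}\cdot\frac{k!}{j_0!\cdots j_\rho!}\cdot
  b_{j_1}\cdots b_{j_\rho}.
\]
By \ref{N3} its valuation is $v_p(M\,m!)-v_p(k!)-\rho$. This must be
non-negative, so $v_p(M\,m!)\geq v_p(\mu_{d+1}(k))$ for every $p$.
\qed

\section{Discussion of what remains of Akita's conjecture}

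This section proves Theorem~\ref{thm:D} and then decides the mod $p$ form
of the conjecture. As in \cite{GMT} and \cite{Galatius}, the first factor
$p$ of $\kappa_m$ comes from a Steenrod operation on the Thom class. We
obtain the other factors by comparing the quotient with a Newton class on
$\Oi_0MU$. For $p=2$, read $P^a=Sq^{2a}$ and $\beta=Sq^1$.

Let $G$ be the fiber of the Thom class $U\colon MU\to H\Z$, and let
$\WW=\Oi G=\Oi_0MU$. By Wilson's theorem \cite{Wilson}, \cite{RW},
$H_*(\WW)$ is a polynomial algebra over $\Zp$ on generators of even
degree, finitely many in each degree. Let
$\iota\colon\Sigma^2X_1\to MU$ be the cobordism Thom class of $1-L$.

Call $w\in H^{2i}(\WW)$, $i>0$, \emph{special} if $w=\sigma w'$ for some
$w'\in H^{2i}(G)$ such that $pw'$ is the restriction of a class
$\Theta\in H^{2i}(MU)$. Then $w$ is primitive and $pw=\sigma\Theta$,
which determines $\Theta$. Define $\nu(w)\in\Zp$ by
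$\iota^*\Theta=\nu(w)\,Ux^i$.

\begin{lemma}\label{lem:special}
  If $w$ is special, there is a special class $w_1$ with $w_1\equiv w^p$
  and $\nu(w_1)\equiv\nu(w)$ modulo $p$.
\end{lemma}
\begin{proof}
  Modulo $p$ we have $w^p=\sigma(P^iw')$. To find $w_1$ it is therefore
  enough to show that, for $y\in H^*(G;\F_p)$ of positive even degree,
  $\sigma y$ is the reduction of a special class.

  The cohomology of $MU$ vanishes in odd degrees. So, with $\Zp$ or
  $\F_p$ coefficients, the connecting map
  $\partial\colon H^{2j}(G)\to H^{2j+1}(H\Z)$ is onto, and its kernel
  comes from $MU$. Every mod $p$ class on $MU$ lifts to $\Zp$
  coefficients, so the assertion holds when $\partial y=0$. It now
  suffices, for each admissible monomial $\theta\in H^{2j+1}(H\Z;\F_p)$,
  to treat one class $y$ with $\partial y=\pm\theta$.

  Suppose that $\theta=\beta\theta'$. Then $\theta$ is the reduction of
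  an integral Bockstein, which we write as $\partial y'$ with
  $y'\in H^{2j}(G)$. Since $\partial(py')=0$, the class $\sigma y'$ is
  special, and we let $y$ be the reduction of $y'$. Otherwise
  $\theta=P^a\theta'$, where $\theta'$ has odd degree, and
  $2a>\deg\theta'$ by admissibility. Choose $y'$ with
  $\partial y'=\theta'$ and let $y=P^ay'$. Then
  $\sigma y=P^a\sigma y'=0$, because $2a>\deg y'$. This gives $w_1$.

  To compare the values of $\nu$, let $f\colon\CP^\infty\to\WW$ represent
  \[
    c_1^{MU}(L^p)/c_1^{MU}(L)-p\in\widetilde{MU}{}^0(\CP^\infty).
  \]
  We claim that $f^*w\equiv\nu(w)x^i\pmod p$ for every special class $w$
  of degree $2i$. The pull-back of $\Theta$ along an element of $MU^0$ is
  found by evaluating $\Theta$ on its image under the Boardman map
  $MU^*(-)\to H^*(-;H_*MU)$, see \cite[II.6]{AdamsBlue}. This map is
  multiplicative and sends $c_1^{MU}(L)$ to a series
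  $\varphi(x)=x+\cdots$ with coefficients in $H_*MU$. So it sends $\iota$
  to $Ux/\varphi(x)$, and it sends $f$ to
  \[
    \frac{\varphi(px)}{\varphi(x)}-p
    =p\Bigl(\frac{\varphi(px)}{px}\cdot\frac{x}{\varphi(x)}-1\Bigr).
  \]
  As $\varphi(px)/px\equiv1\pmod p$, we get
  $pf^*w\equiv p\,\nu(w)x^i\pmod{p^2}$. This proves the claim, and it
  follows that $\nu(w_1)\equiv\nu(w)^p\equiv\nu(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
  Let $p$ divide $D_n$ and write $2n=(p-1)ap^j$ with $p\nmid a$. By
  \ref{N2} we must show that $p^{j+1}$ divides $\kappa_{2n-1}$ in
  $H^*(\Oi X_1;\Zp)$.

  Put $i=(p-1)a$, and let $\Theta\in H^{2i}(MU)$ lift $P^aU$. Its
  restriction to $G$ vanishes modulo $p$, so $\sigma\Theta=pw_0$ for a
  special class $w_0$. On $\Sigma^2X_1$ the total Steenrod power of $U$
  is $U/(1+x^{p-1})$, so $\nu(w_0)\equiv(-1)^a$. Applying
  Lemma~\ref{lem:special} $j$ times gives a special class
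  $w\in H^{4n}(\WW)$ such that $w\equiv w_0^{p^j}\pmod p$ and $\nu(w)$ is
  a unit.

  Define a graded ring homomorphism $H_*(\WW)\to\Zp[t]$, $\deg t=2i$, by
  sending each polynomial generator $y$ of degree $2i$ to
  $\langle w_0,y\rangle t$, and the other generators to $0$. Its
  coefficients are classes $z_r\in H^{2ir}(\WW)$ with $z_0=1$ and with
  coproduct $\sum_s z_s\otimes z_{r-s}$. As $w_0$ is primitive,
  $z_1=w_0$. Let $\tilde w$ be the $p^j$'th Newton polynomial in the
  classes $z_r$. Then $\tilde w$ is primitive, and
  \[
    \tilde w\equiv w_0^{p^j}\pmod p,\qquad
    \tilde w=\pm p^jz_{p^j}+\text{decomposables}.
  \]
  Since $\WW\times\WW$ has torsion free cohomology, $w-\tilde w$ is $p$
  times a primitive class. By Lemma~\ref{lem:prim}, with $Y$ a point, its
  restriction to $\Oi_0X_0$ is zero.

  We may therefore apply the Key Lemma to $\iota^*(w-\tilde w)$ and the
  sequence $X_0\to\Sigma^2X_1\to\Sigma^2\Sigma^\infty\CP^\infty_+$. It
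  gives $p\,\Omega^2\iota^*(w-\tilde w)=pc\,\kappa_{2n-1}$ for some
  $c\in\Zp$. Now $p\,\Omega^2\iota^*w=\nu(w)\kappa_{2n-1}$, and looping
  kills decomposables. Hence
  \[
    \bigl(\nu(w)-pc\bigr)\kappa_{2n-1}
    =\pm p^{j+1}\,\Omega^2\iota^*z_{p^j}.
  \]
  The coefficient on the left is a unit.
\end{proof}

Akita also considered the reduction of his conjecture modulo $p$
\cite{AkitaModp}. Only part of the failure in Theorem~\ref{thm:A} is
visible there.

\begin{proposition}\label{prop:modp}
  The class $A_n$ is non-zero in $H^*(\Oi X_1;\F_p)$ if and only if $p$
  divides $a_n$ and $p-1$ does not divide $2n$.
\end{proposition}
\begin{proof}
  The conditions are necessary by Theorems~\ref{thm:A} and~\ref{thm:D}.
  Suppose that they hold, and put $m=2n-1$. Then $p$ is odd,
  $S_p(m)\geq p$, and $A_n$ is a unit multiple of $\delta_m$.

  Let $l>0$ be a primitive root modulo $p$. Let $C$ be the $\Z/p$-cover
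  of the sphere branched at $l+1$ points, with monodromies
  $1,\dots,1,-l$. The tangent characters at the fixed points are
  $\chi^{u_i}$, where $(u_i)=(1,\dots,1,-1/l)$. Consider the Borel
  construction for the action of $\Z/p\times\Z/p$ on the disconnected
  surface $C\times\Z/p$. Here $\kappa_m$ is $p$ times the corresponding
  class for $C$, and so vanishes. By the holomorphic Lefschetz formula,
  $\pi_!(T-2+\overline T)$ is $\sum_i(\chi^{u_i}-1)$ tensored with the
  regular representation of the second factor. In terms of the polynomial
  generators $x,y$ of the mod $p$ cohomology,
  \[
    \delta_m=\sum_i\sum_{c\in\F_p}\bigl((u_ix+cy)^m-(cy)^m\bigr)
    =-(l-l^{-m})\sum_{\substack{0<j<m\\ (p-1)\mid j}}
      \binom mj x^{m-j}y^j .
  \]
  The first factor is non-zero since $(p-1)\nmid(m+1)$, and the sum is
  non-zero by \ref{N3}.
\end{proof}

\begin{remark}
  (1) For $n=p\geq5$ this recovers the counterexample of
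  \cite[\S7]{Madsen}. The prime $3$ has to be excluded there, since
  $a_3=t_5=2$. The first two failures of the conjecture, at $n=3$ and
  $n=4$, are invisible with coefficients in any field.

  (2) The need for Madsen's factor $2$ can be seen in genus zero. For the
  sphere bundle over $BSO(3)$ the Hodge bundle is zero, and
  $\pi_!(T-2+\overline T)$ is the reduced class of the complexified
  adjoint bundle. On the Klein four-group $\hk_m$ therefore restricts to
  $x^m+y^m+(x+y)^m$, where $x$ and $y$ are the first Chern classes of two
  generating characters. This is non-zero modulo $2$ for odd $m\geq3$.
\end{remark}

\section{Appendix on primitive classes}

\begin{proof}[Proof of Lemma~\ref{lem:prim}]
  In degree $0$ a primitive class is a homomorphism on
  $\pi_0Q(Y_+)=\Z$, and is stable. Let $q>0$. After subtracting
  $\sigma(\gamma|_Y)$ we may assume that $\gamma|_Y=0$. Put
  $C_n=E\Sigma_n\times_{\Sigma_n}Y^n$. The standard maps $C_n\to Q(Y_+)$
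  are compatible with addition. They are homology isomorphisms onto the
  $n$'th component in a range of degrees tending to infinity with $n$,
  see \cite[I]{CLM}. So it is enough to show that the restriction
  $\gamma_{(n)}$ of $\gamma$ to $C_n$ is killed by $p$. We use induction
  on $n$, starting from $\gamma_{(1)}=0$.

  If $n$ is not a power of $p$, choose $0<i<n$ with $\binom ni$ prime to
  $p$. The covering $C_i\times C_{n-i}\to C_n$ is then injective on
  cohomology. It sends $\gamma_{(n)}$ to
  $\gamma_{(i)}\times1+1\times\gamma_{(n-i)}$, which is killed by $p$.

  If $n=pr$ is a power of $p$, the subgroup $\Sigma_r\wr\Z/p$ has index
  prime to $p$ in $\Sigma_n$. So we may restrict to
  $Z=E(\Z/p)\times_{\Z/p}(C_r)^p$. Let $\mathrm{tr}$ be the transfer of
  the $p$-fold covering $(C_r)^p\to Z$. The deck transformations permute
  the projections $\mathrm{pr}_i$ to $C_r$ cyclically, and $\mathrm{tr}$
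  is invariant under them. Hence
  \[
    p\,\gamma|_Z
    =\mathrm{tr}\Bigl(\sum_{i=1}^p\mathrm{pr}_i^*\gamma_{(r)}\Bigr)
    =\mathrm{tr}\bigl(\mathrm{pr}_1^*(p\gamma_{(r)})\bigr)=0 . \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detect}]
  For $d=0$ use the spaces $C_n$ above, with $Y=\CP^\infty$. Let
  $d\geq1$. By a structure on a $2d$-manifold we mean an almost complex
  structure together with a complex line bundle. It has a classifying map
  to $BU(d)\times\CP^\infty$.

  We use the following case of \cite[Thm.~1.5]{GRW}. Suppose that some
  compact structured manifold with boundary $P\neq\emptyset$ has a
  $d$-connected classifying map. Form the moduli space of all such
  manifolds with boundary $P$, and stabilise it by repeatedly gluing on
  $([0,1]\times P)\,\#\,(S^d\times S^d)$. Then the Pontryagin--Thom map
  from the homotopy colimit to $\Oi(X_d\wedge\CP^\infty_+)$ is a homology
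  isomorphism.

  The hypothesis is met by a thickening of the $d$-skeleton of
  $BU(d)\times\CP^\infty$. On a space of finite type, a non-zero integral
  class pairs non-trivially with a homology class with some finite cyclic
  coefficients. So our class is non-zero on a bundle, over a finite
  complex, of compact connected structured manifolds $V$ with trivialised
  boundary. Gluing a fixed structured cap to every fiber changes the
  Pontryagin--Thom map by a translation, which does not affect a
  primitive class. It remains to find a cap.

  For $d=1$ use discs. For $d\geq2$, consider the double
  $DV=\partial(V\times[0,1])=V\cup V'$. Projection to $V$ equips it with
  a line bundle, a complex bundle $\eta$ of rank $d$, and an isomorphism
  $\R\oplus T(DV)\cong\R\oplus\eta$, extending the data on $V$. We wish
  to deform this isomorphism, relative to $V$, to one which is the
  identity on the summand $\R$. The only obstruction lies in
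  $H^{2d}(V',\partial V';\pi_{2d}S^{2d})=\Z$, and up to sign it is half
  of $\chi(DV)-\langle c_d(\eta),[DV]\rangle$. Connected sum inside $V'$
  with the stably framed manifolds $S^1\times S^{2d-1}$ and
  $S^2\times S^{2d-2}$ changes $\chi$ by $-2$ and $+2$ respectively, and
  leaves the Chern number unchanged. So the obstruction can be made zero,
  and the modified $V'$ is the required cap.
\end{proof}

\end{document}
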